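# Szczarba's twisting cochain is $E_\infty$-comultiplicative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franz proved that Szczarba's map $\Omega C(X)\to C(G)$ preserves the diagonal. We prove that it is an $E_\infty$-morphism of Barratt–Eccles coalgebras, for every simplicial set, twisting function and coefficient ring. All higher homotopies come from one closed formula, which is strictly multiplicative. The lowest homotopies vanish, and this recovers Franz's theorem. The higher ones cannot be avoided: no natural $E_2$-structure on $C(G)$ is strictly preserved by Szczarba's map. We also obtain a Barratt–Eccles model for arbitrary twisted Cartesian products.

## 1. Introduction

Let $\Bbbk$ be a commutative ring and let $C(-)$ denote normalized chains. Let $X$ be a pointed simplicial set, $G$ a simplicial group and $\tau\colon X_{>0}\to G$ a twisting function. Szczarba's twisting cochain [Sz] induces a map of dg algebras
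$$\mathrm{Sz}\colon \Omega C(X)\to C(G).$$
We follow the conventions of [F1].

### 1.1 Known results

* Hess, Parent, Scott and Tonks [HPST] showed that, for 1-reduced $X$, Sz is a map of coassociative coalgebras up to strong homotopy.
* Franz [F1, Thm. 1.1] proved that Sz is a strict map of coassociative coalgebras for all $X$. Minichiello, Rivera and Zeinalian [MRZ] explained this by triangulating cubes; see also [F2].
* Kadeishvili [Ka] constructed cup-$i$ products on bar constructions, and Fresse [Fr] constructed a Hopf Barratt–Eccles structure on them.
* Medina-Mardones and Rivera [MR] made $\Omega C(X)$ a monoidal $E_\infty$-coalgebra for reduced $X$. They showed that Adams' map to the *cubical* singular chains of the loop space preserves this structure.

The known $E_\infty$-comparison with the *simplicial* chains of the Kan loop group $GX$ is a zigzag, and not Szczarba's map; see the introduction of [F1] and compare [KM]. To my knowledge, the results on Sz itself stop at the coassociative level. This paper treats all higher levels.

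### 1.2 Definitions

The sign $\pm$ is the Koszul sign unless stated otherwise. We write diagonals as $\Delta m=\sum m'\otimes m''$. The shuffle map $\nabla$ is natural, associative and symmetric. It is split by the Alexander–Whitney map, and it is a coalgebra map [EM, (17.6)].

For a finite set $R$, let $\Pi(R)$ be the set of ordered partitions $(B_1|\dots|B_s)$ of $R$ into non-empty blocks. These are the total preorders on $R$. Let $o\in\Pi(R)$ be the partition with at most one block.

Let $\mathcal M(R)$ be the normalized chain coalgebra of the contractible simplicial set whose $l$-simplices are all tuples $(\pi_0,\dots,\pi_l)\in\Pi(R)^{l+1}$. The tuples of total orders span the component $\mathcal E(R)\subset\mathcal M(R)$ of the Barratt–Eccles operad [BF]. We write $\mathcal E(k)$ if $R=\{1,\dots,k\}$.

A total order on $\{1,\dots,k\}$ tells us how to concatenate $k$ ordered partitions. Together with $\nabla$, this gives coalgebra maps
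$$\mathcal E(k)\otimes\mathcal M(R_1)\otimes\dots\otimes\mathcal M(R_k)\to\mathcal M(R_1\sqcup\dots\sqcup R_k).$$
We write them as $e(m_1,\dots,m_k)$. They extend the operad composition of $\mathcal E$. A map $u\colon R'\to R$ induces a coalgebra map $u^*\colon\mathcal M(R)\to\mathcal M(R')$ by pulling back preorders. It also induces $u^*\colon Y^R\to Y^{R'}$ for any simplicial set $Y$.

An *$\mathcal E$-coalgebra* is a complex $A$ with equivariant chain maps $\theta\colon\mathcal E(R)\to\operatorname{Hom}(A,A^{\otimes R})$ such that the operad unit acts as the identity and
$$\theta_{e(e_1,\dots,e_k)}=\pm(\theta_{e_1}\otimes\dots\otimes\theta_{e_k})\,\theta_e .$$

**Definition.** A *coherent map* $A\rightsquigarrow Y$ from an $\mathcal E$-coalgebra to a simplicial set is a family of chain maps $\Phi\colon\mathcal M(R)\to\operatorname{Hom}(A,C(Y^R))$ such that
$$\Phi_{u^*m}=C(u^*)\,\Phi_m,\tag{C1}$$
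$$\Phi_{e(m_1,\dots,m_k)}=\pm\nabla(\Phi_{m_1}\otimes\dots\otimes\Phi_{m_k})\,\theta_e.\tag{C2}$$
Its *underlying map* $f\colon A\to C(Y)$ is $\Phi_o$ for $|R|=1$.

The axioms give $\Phi_o=\mathrm{diag}_*f$, and $\Phi_e=\nabla f^{\otimes R}\theta_e$ for $e\in\mathcal E(R)$. So $\Phi$ is a contractible system of homotopies joining the cooperations of $A$ to the actual diagonals of $Y$.

### 1.3 New results

**Theorem A.** *For every $X$, Franz's diagonal extends to a natural $\mathcal E$-coalgebra structure $\theta$ on $\Omega C(X)$. For every $\tau$, Szczarba's map underlies a natural coherent map $\Phi\colon\Omega C(X)\rightsquigarrow G$. Both are strictly multiplicative:*
$$\theta_e(ab)=\sum(-1)^{|e''||a|}\theta_{e'}(a)\,\theta_{e''}(b),\qquad \Phi_m(ab)=\sum(-1)^{|m''||a|}\Phi_{m'}(a)\,\Phi_{m''}(b),\tag{1}$$
*with $\theta_e(1)=\epsilon(e)1$ and $\Phi_m(1)=\epsilon(m)1$. They are given by the closed formulas (3) and (7).*

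The next theorem uses non-empty sets $R$ only. Let $\beta$ be the Berger–Fresse $\mathcal E$-coalgebra structure on normalized chains [BF]. We use only that it is natural and extends the Alexander–Whitney diagonal.

The complexes $\operatorname{Hom}(\Omega C(X),C(G)^{\otimes R})$ form an $\mathcal E$-bimodule via $\theta$ and $\beta$. A strict morphism is a bimodule map from $\mathcal E$ to this bimodule. An *$E_\infty$-morphism* is a bimodule map from a cofibrant resolution of $\mathcal E$.

**Theorem B.** *There is an explicit natural map of $\mathcal E$-bimodules*
$$\Psi\colon\mathcal M(R)\otimes\mathcal E(R)\to\operatorname{Hom}(\Omega C(X),C(G)^{\otimes R})$$
*that equals* Sz *in arity one. It makes* Sz *an $E_\infty$-morphism for every choice of cofibrant resolution. It also gives equivariant homotopies $h_e$, for $e\in\mathcal E(R)$, with*
$$d(h_e)+h_{de}=\mathrm{Sz}^{\otimes R}\,\theta_e-\beta_e\,\mathrm{Sz},\qquad h_e=0\ \text{ if }|e|=0.$$

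The case $e=(1|2)$ is Franz's theorem. For $\Bbbk=\mathbb F_p$, the equivariant homotopies show that $\mathrm{Sz}^*$ commutes with all Steenrod operations.

Strictness fails at the very next level. This remains so if we may change the structures on both sides and use the group law of $G$ to do it.

**Theorem C.** *Let $\Bbbk\ne0$. Let $\delta\colon C(G)\to C(G)^{\otimes2}$ be a chain map with $\delta g=g\otimes g$ on vertices. Let $T$ be the transposition of factors, and let $\delta_1,\delta_2$ be homotopies with*
$$d(\delta_1)=\delta-T\delta,\qquad d(\delta_2)=(\delta\otimes1)\delta-(1\otimes\delta)\delta.$$
*Assume that all three maps are natural for homomorphisms of simplicial groups. Then, for some reduced $X$, the image of $\mathrm{Sz}\colon\Omega C(X)\to C(GX)$ is not closed under all three.*

*In particular, take any natural $E_2$-coalgebra structure on $C(G)$ with group-like vertices. No choice of structures on the complexes $\Omega C(X)$ makes* Sz *a strict morphism for all $X$.*

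Finally, let $F$ be a left $G$-space. Let $Q(F)$ be the complex of cubes $(\Delta^1)^p\to F$ modulo degeneracies and min-connections, and let $\rho\colon Q(F)\to C(F)$ be triangulation. Let $\psi$ be Szczarba's twisted shuffle map.

**Theorem D.** *The twisted tensor product $C(X)\otimes_tQ(F)$ is naturally an $\mathcal E$-coalgebra. The map $\psi(1\otimes\rho)$ is a quasi-isomorphism and underlies a coherent map to $X\times_\tau F$. Hence it is an $E_\infty$-quasi-isomorphism to $C(X\times_\tau F)$.*

This is an $E_\infty$-version of the coassociative models in [KS] and [F1, Thm. 1.3]. Like [KS], and unlike [F1], it uses cubical chains on the fibre.

The cubes of Section 3 are known [Ba, Hi, MRZ, F2]; we prove what we need for arbitrary $X$. The main new ingredients are $\mathcal M$ and formula (2).

## 2. The interval

Let $\mathsf{Coh}$ be the category of coherent maps $A\rightsquigarrow Y$. A morphism consists of a chain map and a simplicial map that commute strictly with $\theta$ and $\Phi$.

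This category is monoidal. The product $A_1\otimes A_2\rightsquigarrow Y_1\times Y_2$ is given, after regrouping factors, by
$$\theta_e(a\otimes b)=\sum\pm\theta_{e'}a\otimes\theta_{e''}b,\qquad\Phi_m(a\otimes b)=\sum\pm\nabla(\Phi_{m'}a\otimes\Phi_{m''}b).$$
The axioms hold because composition and $u^*$ are coalgebra maps and $\nabla$ is natural, associative and symmetric. Theorem A says that Sz underlies a monoid in $\mathsf{Coh}$.

Make $I=\Delta^1$ a commutative simplicial monoid under $\min$. The complex $J=C(I)$ has basis $\mathbf0,\mathbf1,\iota$, with $d\iota=\mathbf1-\mathbf0$. We also write $\mathbf0,\mathbf1$ for the two extreme vertices of $I^R$. The graded commutative dg algebra $C(I^R)$ has the following properties.

* Its unit is $\mathbf1$, and $\mathbf0$ annihilates all chains of positive degree.
* Every 1-chain has square zero. Indeed, the two shuffles cancel for a single edge, and different edges anticommute.
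* The shuffle map embeds $J^{\otimes R}$ in it as a dg subalgebra.

For $\pi=(B_1|\dots|B_s)\in\Pi(R)$, let $\gamma_\pi\in C_1(I^R)$ be the following sum of $s$ edges. On the $j$-th edge, the coordinates in $B_j$ move from 0 to 1, those in earlier blocks are 0, and those in later blocks are 1. These edges form a path, so $d\gamma_\pi=\mathbf1-\mathbf0$. Define
$$\Phi_m(\mathbf0)=\epsilon(m)\mathbf0,\qquad\Phi_m(\mathbf1)=\epsilon(m)\mathbf1,\qquad\Phi_{(\pi_0,\dots,\pi_l)}(\iota)=\gamma_{\pi_0}\gamma_{\pi_1}\cdots\gamma_{\pi_l}.\tag{2}$$
If $w$ is a total order, then $\gamma_w\in J^{\otimes R}$. So for $e\in\mathcal E(R)$ we can define $\theta_e\colon J\to J^{\otimes R}$ by $\nabla\theta_e=\Phi_e$.

**Proposition 1.** *These formulas define an object $\mathbb I=(J\rightsquigarrow I)$ of $\mathsf{Coh}$. The two endpoint inclusions, the projection to a point and $\min\colon I^2\to I$ induce morphisms in $\mathsf{Coh}$.*

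*Proof.* Formula (2) vanishes on degenerate tuples since $\gamma_\pi^2=0$. For $l\ge1$, the Leibniz rule and the property of $\mathbf0$ give
$$d(\gamma_{\pi_0}\cdots\gamma_{\pi_l})=\sum_i(-1)^i\gamma_{\pi_0}\cdots\widehat{\gamma_{\pi_i}}\cdots\gamma_{\pi_l}.$$
Together with $d\gamma_\pi=\mathbf1-\mathbf0$, this shows that $\Phi$ is a chain map. Axiom (C1) holds because $u^*\colon I^R\to I^{R'}$ is a monoid map that preserves $\mathbf0$ and sends $\gamma_\pi$ to $\gamma_{u^*\pi}$.

We prove (C2) for simplices $e,m_1,\dots,m_k$ by induction on their total degree. The method is a uniqueness argument using a contraction, in the spirit of [BM].

Both sides are chain maps in $e\otimes m_1\otimes\dots\otimes m_k$, and they agree on $\mathbf0$ and $\mathbf1$. By induction, their difference on $\iota$ is a cycle $z$ of positive degree. By equivariance, we may assume that the first vertex of $e$ is $w=(1|\dots|k)$. Let $\pi_i$ be the first vertex of $m_i$, and put $\pi=w(\pi_1,\dots,\pi_k)$. We claim that $\gamma_\pi$ annihilates both sides of (C2), evaluated on $\iota$.

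Every simplex in $e(m_1,\dots,m_k)$ begins with $\pi$. So the left side is a multiple of $\gamma_\pi$, and $\gamma_\pi$ annihilates it.

For the right side, note that $\theta_e(\iota)\in\gamma_wJ^{\otimes k}$. It is therefore a combination of tensors $\mathbf0^{\otimes(j-1)}\otimes\iota\otimes\cdots$. So the right side is $\nabla$ of a combination of tensors
$$\mathbf0\otimes\dots\otimes\mathbf0\otimes\gamma_{\pi_j}b_j\otimes b_{j+1}\otimes\dots\otimes b_k .$$
The map $\nabla$ is multiplicative, and
$$\gamma_\pi=\nabla\sum_i\mathbf0^{\otimes(i-1)}\otimes\gamma_{\pi_i}\otimes\mathbf1^{\otimes(k-i)}.$$
The $i$-th summand annihilates the tensor above. For $i<j$ this is because $\gamma_{\pi_i}\mathbf0=0$. For $i=j$ it is because $\gamma_{\pi_j}^2=0$. For $i>j$ it is because $\mathbf0\,\gamma_{\pi_j}b_j=0$. This proves the claim.

Hence $0=d(\gamma_\pi z)=(\mathbf1-\mathbf0)z=z$, which proves (C2). The operad axioms for $\theta$ follow by restricting to $\mathcal E$, since $\nabla$ is injective.

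The endpoint inclusions and the projection are morphisms by (2). For $\min$, we must check (1) for $a,b\in\{\mathbf0,\mathbf1,\iota\}$. This is immediate unless $a=b=\iota$. In that case the left side is zero. Each term on the right is $\pm(\gamma_{\pi_0}\cdots\gamma_{\pi_i})(\gamma_{\pi_i}\cdots\gamma_{\pi_l})$, which is zero too. ∎

Call a map $I^p\to I^q$ *cubical* if it is built from identities and these four maps by products and composition. Every cubical map induces a morphism $\mathbb I^{\otimes p}\to\mathbb I^{\otimes q}$. On the top cell of $\mathbb I^{\otimes p}$ we have
$$\Phi_{(\pi_0,\dots,\pi_l)}(\iota^{\otimes p})=\sum_{0=l_0\le\dots\le l_p=l}(-1)^{\sum_j(j-1)(l_j-l_{j-1})}\;\nabla\bigotimes_{j=1}^p\bigl(\gamma_{\pi_{l_{j-1}}}\cdots\gamma_{\pi_{l_j}}\bigr).\tag{3}$$
For total orders, the same formula gives $\theta$, with $\nabla$ replaced by the regrouping $(J^{\otimes R})^{\otimes p}\cong(J^{\otimes p})^{\otimes R}$.

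## 3. Cubes in $\Omega C(X)$ and in $G$

Let $P_n$ be the nerve of the poset of subsets $S\subset[n]=\{0,\dots,n\}$ containing $0$ and $n$, ordered by reverse inclusion. For $n\geq1$ we identify $P_n=I^{n-1}$: the $j$-th coordinate is 0 if $j\in S$ and 1 otherwise. Put $J_n=J^{\otimes(n-1)}$, and put $J_0=\Bbbk$ for the point $P_0$.

A monotone map $\alpha\colon[n']\to[n]$ preserving both endpoints induces the map $\alpha_*\colon S\mapsto\alpha(S)$. This map is cubical, because its $j$-th coordinate is the minimum of the coordinates in $\alpha^{-1}(j)$.

For $x\in X_n$ we shall define a linear map $c_x\colon J_n\to\Omega C(X)$ and a simplicial map $f_x\colon P_n\to G$. For $n=0$ they are the units. They will satisfy:

* **(K1)** $c_{\alpha^*x}=c_x\alpha_*$ and $f_{\alpha^*x}=f_x\alpha_*$.
* **(K2)** On the face $P_j\times P_{n-j}$ where $j\in S$, we have $c_x=c_{x(0,\dots,j)}\cdot c_{x(j,\dots,n)}$ and $f_x=f_{x(0,\dots,j)}\cdot f_{x(j,\dots,n)}$.

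### 3.1 The cobar construction

The graded algebra $A=\Omega C(X)$ is free on elements $\langle x\rangle$ of degree $\dim x-1$, one for each non-degenerate simplex other than the base point. We set $\langle x\rangle=0$ for all other simplices. The differential is
$$d\langle x\rangle=-\langle dx\rangle+\sum_{j=0}^n(-1)^j\langle x(0,\dots,j)\rangle\langle x(j,\dots,n)\rangle .$$
Put $[x]=\langle x\rangle+1$ if $\dim x=1$, and $[x]=\langle x\rangle$ if $\dim x\ge2$.

A basis word $z\in J_n$ marks each inner vertex of $x$ with $\mathbf0$, $\mathbf1$ or $\iota$. Delete the vertices marked $\mathbf1$ and cut at those marked $\mathbf0$. This gives simplices $x_1,\dots,x_k$, and we set $c_x(z)=[x_1]\cdots[x_k]$.

Property (K2) is clear, and so is (K1) for inner cofaces. For a codegeneracy, consider the two vertices that it identifies, and regard an endpoint as marked $\mathbf0$. If one of them is marked $\mathbf1$, it is deleted. If both are marked $\mathbf0$, they contribute a degenerate edge, and hence a factor 1. Otherwise they lie in a degenerate piece of dimension at least 2, which gives a factor 0. This agrees with $\alpha_*$ in every case and proves (K1).

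Let $v=x(0)$ and $v'=x(n)$, where $n\geq 1$. Then
$$d\,c_x(z)=c_x(dz)+\langle v\rangle c_x(z)-(-1)^{|z|}c_x(z)\langle v'\rangle.\tag{4}$$
For $z=\iota^{\otimes(n-1)}$ this is the cobar differential rewritten in terms of the $[y]$, since then
$$c_x(dz)=\sum_{j=1}^{n-1}(-1)^{j-1}\bigl([\partial_jx]-[x(0,\dots,j)][x(j,\dots,n)]\bigr).$$
For other words, (4) follows from the Leibniz rule, because the terms at the cut vertices cancel.

### 3.2 Szczarba's operators

Put $\sigma(y)=\tau(y)^{-1}$. For a sequence $b=(b_0\le\dots\le b_q)$ in $[n]$ with $j\le k\le b_0$, set
$$u_j(b)=\sigma\bigl(x(j,b_0,\dots,b_q)\bigr),\qquad g_{jk}(b)=u_j(b)\,u_k(b)^{-1}.$$
The identities for a twisting function say three things. First, $u_j$ commutes with all degeneracies and with $\partial_i$ for $i>0$. Second, $\partial_0u_j(b)=u_j(\partial_0b)\,\tau(x(b))$. Third, $u_j(b)=1$ if $j=b_0$.

It follows that $g_{jk}\colon\Delta^{\{k,\dots,n\}}\to G$ is simplicial. We have $g_{jk}g_{kl}=g_{jl}$, and $g_{k,k+1}$ is the map classifying the simplex $\sigma(\partial_0^kx)$.

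Let $a_k(S)=\min\{s\in S:s>k\}$. This is monotone in $S$. Define
$$f_x=(g_{01}\circ a_0)\,(g_{12}\circ a_1)\cdots(g_{n-1,n}\circ a_{n-1})\colon P_n\to G.\tag{5}$$

Property (K2) holds because $a_k(S)\le j$ whenever $k<j\in S$. For (K1), the $k$-th factor of $f_{\alpha^*x}$ is $g_{\alpha(k),\alpha(k+1)}\circ\alpha\circ a_k$. For $\alpha(k)\le l<\alpha(k+1)$ we have $a_l(\alpha S)=\alpha(a_kS)$. So this factor is the product of the factors of $f_x\alpha_*$ with those indices $l$.

Recall from [F1, §5 and App. B] that $\mathrm{Sz}[x]=\sum_{\mathbf i}(-1)^{|\mathbf i|}\mathrm{Sz}_{\mathbf i}x$ for $n\geq1$. Here $\mathbf i=(i_1,\dots,i_{n-1})$ with $0\le i_s\le n-1-s$, we put $|\mathbf i|=\sum i_s$, and
$$\mathrm{Sz}_{\mathbf i}x=\prod_{k=0}^{n-1}D_{\mathbf i,k}\,\sigma(\partial_0^kx),\qquad D_{\mathbf i,k}=\begin{cases}D'_{\mathbf i',k}\,s_0\partial_{i_1-k}&k<i_1,\\ D'_{\mathbf i',k}&k=i_1,\\ D'_{\mathbf i',k-1}\,s_0&k>i_1.\end{cases}$$
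In this recursion, $D_{\emptyset,0}=\mathrm{id}$ and $\mathbf i'=(i_2,\dots,i_{n-1})$. The derived operator $D'$ keeps the first vertex and applies $D$ to the remaining ones.

Let $S_0=[n]$. Obtain $S_s$ from $S_{s-1}$ by deleting the element in position $i_s+1$, counting from 0. The flags $S_\bullet$ obtained in this way are the top simplices of $P_n$. The order of the deletions has $|\mathbf i|$ inversions, so $\nabla(\iota^{\otimes(n-1)})=\sum_{\mathbf i}(-1)^{|\mathbf i|}S_\bullet$.

**Lemma 2.** *The operator $D_{\mathbf i,k}$ sends the simplex $(k+1,\dots,n)$ to $(a_kS_0,\dots,a_kS_{n-1})$. Consequently $\mathrm{Sz}_{\mathbf i}x=f_x(S_\bullet)$, and*
$$\mathrm{Sz}[x]=(f_x)_*\nabla(\iota^{\otimes(n-1)}).\tag{6}$$

*Proof.* We use induction on $n$; the case $n=1$ is trivial. In all three cases of the recursion, $D'$ is applied to the sequence consisting of $k+1=a_kS_0$ followed by the elements of $S_1$ greater than $k$. Let $v$ be the largest element of $S_1$ with $v\le k$. In all three cases, the second index of $D'$ is the position of $v$ in $S_1$. Since $a_vS_s=a_kS_s$ for $s\ge1$, the inductive hypothesis for $S_1\cong[n-1]$ gives the claim. ∎

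## 4. Proof of Theorem A

Condition (1) says that $\theta$ and $\Phi$ are adjoint to algebra maps from $A$ to the convolution algebras $\operatorname{Hom}(\mathcal E(R),A^{\otimes R})$ and $\operatorname{Hom}(\mathcal M(R),C(G^R))$. So we may prescribe them on free generators.

For a vertex $v$, let $\langle v\rangle_R\in A^{\otimes R}$ be the sum of the tensors with $\langle v\rangle$ in one position and 1 elsewhere. For vertices $v$ and non-degenerate $x\in X_n$ with $n\ge1$, set
$$\begin{aligned}\theta_e\langle v\rangle&=\epsilon(e)\langle v\rangle_R,&\qquad\theta_e[x]&=c_x^{\otimes R}\,\theta_e(\iota^{\otimes(n-1)}),\\ \Phi_m\langle v\rangle&=0,&\Phi_m[x]&=(f_x^R)_*\,\Phi_m(\iota^{\otimes(n-1)}).\end{aligned}\tag{7}$$

**Step 1: compatibility with all cubes.** We claim that for every simplex $x$,
$$\theta_e\,c_x=c_x^{\otimes R}\,\theta_e,\qquad\Phi_m\,c_x=(f_x^R)_*\,\Phi_m.\tag{8}$$
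We use induction on $n=\dim x$; the case $n=0$ is the unit condition. Recall that cubical maps are morphisms in $\mathsf{Coh}$.

If $x$ is degenerate, (8) follows from (K1) and induction. Otherwise, evaluate on a basis word. For the top word, (8) is the definition. A word containing $\mathbf1$ comes from an inner coface, so (K1) and induction apply. A word containing $\mathbf0$ comes from a face $P_j\times P_{n-j}$, so (K2), (1) and induction apply.

Since (8) includes degenerate simplices, $\theta$ and $\Phi$ are natural.

**Step 2: differentials.** An algebra map commutes with differentials if it does so on generators. For $\Phi$ this follows from (4), (8) and $d\langle v\rangle=\langle v\rangle^2$, because $\Phi$ kills the ideal generated by the $\langle v\rangle$.

For $\theta$ on $\langle v\rangle$, we need $d\langle v\rangle_R=\langle v\rangle_R^2$. This holds because the mixed terms cancel. For $\theta$ on $[x]$, formula (4) gives
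$$d\,c_x^{\otimes R}(Z)=c_x^{\otimes R}(dZ)+\langle v\rangle_R\,c_x^{\otimes R}(Z)-(-1)^{|Z|}c_x^{\otimes R}(Z)\,\langle v'\rangle_R .$$
Take $Z=\theta_e(\iota^{\otimes(n-1)})$. By (1), (4) and (8), the right side equals $\theta_{de}[x]+(-1)^{|e|}\theta_e(d[x])$, as required.

**Step 3: the axioms.** Composition is a coalgebra map, and $\nabla\colon\bigotimes_i C(G^{R_i})\to C(G^{\sqcup R_i})$ is an algebra map. Hence both sides of (C2) are adjoint to algebra maps
$$A\to\operatorname{Hom}\Bigl(\mathcal E(k)\otimes\bigotimes_i\mathcal M(R_i),\,C(G^{\sqcup R_i})\Bigr).$$
They agree on $[x]$ by (8) and Proposition 1, and both vanish on $\langle v\rangle$. So they are equal.

The same argument proves (C1) and the operad axioms for $\theta$; on the primitive elements $\langle v\rangle$ these axioms are immediate. By (6), the underlying map of $\Phi$ is Sz.

**Step 4: the diagonal.** Since $\gamma_{(1|2)}=\mathbf0\otimes\iota+\iota\otimes\mathbf1$, we have
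$$\theta_{(1|2)}[x]=\sum_{0=p_0<\dots<p_k=n}(-1)^{\sum_s(s-1)(p_s-p_{s-1}-1)}\Bigl(\prod_{s=1}^k[x(p_{s-1},\dots,p_s)]\Bigr)\otimes[x(p_0,p_1,\dots,p_k)].$$
Expand $[y]=\langle y\rangle+1$ for each edge $y$. Choosing the summand 1 in the first tensor factor corresponds to absorbing that edge into an interval with the final label. The result is the interval-cut formula for the diagonal in [F1, §3]. The signs agree by [F1, Lemmas 3.3 and 3.4]: the first lemma gives the sign above, and the second says that absorbing an edge does not change it. Vertices are primitive for both diagonals. ∎

**Remark.** Let $X$ be reduced. For an edge $x$, we have $\theta_e[x]=\epsilon(e)[x]^{\otimes R}$ and $\Phi_m[x]=\epsilon(m)\,\mathrm{diag}(\sigma(x))$. So both structures extend to the extended cobar construction, in which these elements $[x]$ are inverted. For $G=GX$, the underlying map is then a quasi-isomorphism by [HT].

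## 5. Proof of Theorem B

Put $\mathcal N(R)=\mathcal M(R)\otimes\mathcal E(R)$. This is an $\mathcal E$-bimodule with actions
$$\begin{aligned}e(m_1\otimes e_1,\dots,m_k\otimes e_k)&=\sum\pm\, e'(m_1,\dots,m_k)\otimes e''(e_1,\dots,e_k),\\ (m\otimes e)(e_1,\dots,e_k)&=u^*m\otimes e(e_1,\dots,e_k),\end{aligned}$$
where $u\colon\bigsqcup R_i\to\{1,\dots,k\}$ is the projection. The bimodule axioms hold because composition is an associative coalgebra map and concatenation commutes with pullback.

For simplicial sets $Y_i$, $i\in R$, define
$$AW_e=\Bigl(\bigotimes_i\mathrm{pr}_{i*}\Bigr)\beta_e\colon C\Bigl(\prod_iY_i\Bigr)\to\bigotimes_iC(Y_i).$$
These maps satisfy
$$AW_e\,\mathrm{diag}_*=\beta_e,\qquad AW_{e(e_1,\dots,e_k)}=\pm\Bigl(\bigotimes_iAW_{e_i}\Bigr)AW_e,\qquad AW_e\nabla=\epsilon(e)\,\mathrm{id}.\tag{9}$$
The first two identities follow from naturality and the operad axiom for $\beta$. The third is classical for $|e|=0$. For $|e|>0$, naturality reduces it to the top cell of $\bigotimes_iC(\Delta^{n_i})$, where it holds for degree reasons.

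For any coherent map $\Phi\colon A\rightsquigarrow Y$ with underlying map $f$, set
$$\Psi_{m\otimes e}=(-1)^{|m||e|}AW_e\,\Phi_m\colon A\to C(Y)^{\otimes R}.$$
This defines a chain map on $\mathcal N(R)$. It respects the right action, since (C1), (9) and naturality give
$$AW_{e(e_1,\dots,e_k)}\Phi_{u^*m}=\pm\Bigl(\bigotimes_iAW_{e_i}\mathrm{diag}_*\Bigr)AW_e\Phi_m=\pm\Bigl(\bigotimes_i\beta_{e_i}\Bigr)AW_e\Phi_m .$$
It respects the left action, since (C2) and (9) give
$$\begin{aligned}\sum\pm AW_{e''(e_1,\dots,e_k)}\Phi_{e'(m_1,\dots,m_k)}&=\sum\pm\Bigl(\bigotimes_iAW_{e_i}\Bigr)AW_{e''}\nabla\Bigl(\bigotimes_i\Phi_{m_i}\Bigr)\theta_{e'}\\&=\pm\Bigl(\bigotimes_i\Psi_{m_i\otimes e_i}\Bigr)\theta_e .\end{aligned}$$

The augmentation $\mathcal N\to\mathrm{Com}$ to the commutative operad is a surjective quasi-isomorphism of $\mathcal E$-bimodules. So for any cofibrant resolution $\mathcal R\to\mathcal E$, the composite $\mathcal R\to\mathrm{Com}$ lifts to $\mathcal N$. Composing the lift with $\Psi$ gives an $E_\infty$-morphism. Its underlying map is $f$, because $\mathcal N(1)=\Bbbk$.

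Define $s(\pi_0,\dots,\pi_l)=(o,\pi_0,\dots,\pi_l)$. This map is equivariant, and $(ds+sd)m=m-\epsilon(m)o$. Put
$$h_e=\sum\Psi_{s(e')\otimes e''}.$$
By (9),
$$d(h_e)+h_{de}=\Psi_{\Delta e}-\Psi_{o\otimes e}=f^{\otimes R}\theta_e-\beta_ef.$$

It remains to show that $h_w=AW_w\Phi_{(o,w)}$ vanishes on $\Omega C(X)$ for every total order $w$. Since $\nabla$ is a coalgebra map, $AW_w$ commutes with shuffle products. In particular, it is multiplicative for simplicial monoids. Moreover,
$$\Delta(o,w)=o\otimes(o,w)+(o,w)\otimes w.$$
So if $h_w$ kills $a$ and $b$, it kills $a\otimes b$ in a tensor product and $ab$ in a monoid of $\mathsf{Coh}$.

On $\mathbb I$, the map $h_w$ kills $\mathbf0$ and $\mathbf1$. We also have $AW_w(\gamma_o)=\gamma_w=AW_w(\gamma_w)$ in $J^{\otimes R}$, so
$$h_w(\iota)=AW_w(\gamma_o\gamma_w)=\gamma_w^2=0.$$
Thus $h_w$ vanishes on all cubes. By (7) it vanishes on the generators of $\Omega C(X)$, and hence everywhere. ∎

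## 6. Proof of Theorem C

Consider operations $\omega\colon C(G)\to C(G)^{\otimes r}$ that are natural in the simplicial group $G$. Call $\omega$ *admissible* if, for all reduced $X$, it maps the image of $\Omega C(X)\to C(GX)$ into the $r$-th tensor power of that image. Admissible operations are closed under linear combinations, composition and permutation of outputs.

Suppose that $\delta,\delta_1,\delta_2$ are admissible, and put $D=(\delta\otimes1)\delta$. The given homotopies connect $D$ to $(12)D$ and to $(23)D$. So for every permutation $w$ of the three outputs,
$$D-wD=d(H_w)\quad\text{with $H_w$ admissible.}\tag{10}$$

**Step 1: reduction to simplicial sets.** Let $K$ be a simplicial set. Let $X$ be the cone $\Delta^0\star K$ with $K$ and the apex collapsed to one point. Then $GX$ is the free simplicial group $\mathrm{Fr}(K)$, where a simplex $y$ of $K$ corresponds to $\sigma(x)$ and $x$ is the cone on $y$.

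For such an $x$, only the first factor in (5) is non-trivial. The simplex $a_0(S_\bullet)$ is degenerate unless $\mathbf i=0$. Hence $\mathrm{Sz}[x]=y$, and the image of Sz is
$$\bigoplus_{p\ge0}\nabla\bigl(C(K)^{\otimes p}\bigr)\subset\bigoplus_{p\ge0}C(K^p)\subset C(\mathrm{Fr}(K)).$$
Here $K^p$ is embedded as the positive words of length $p$.

An admissible $\omega$ therefore sends $C(K)$ to tensors of positive words. Let $\bar\omega_K\colon C(K)\to C(K)^{\otimes r}$ be the component with word lengths $(1,\dots,1)$. It is natural in $K$.

Now use naturality for the homomorphism $\mathrm{Fr}(K^p)\to\mathrm{Fr}(K)$. It shows that $\omega$ sends $C(K^p)$ to tensors of positive words whose lengths are multiples of $p$. For $p\ge1$, it also shows that the component with lengths $(p,\dots,p)$ is $\bar\omega_{K^p}$.

It follows that $\omega\mapsto\bar\omega$ respects composition, as well as differentials and permutations. Taking $K=I$ and $p=3$ gives the first property below. The second is naturality.

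* **(a)** $\bar\omega$ sends $J^{\otimes3}\subset C(I^3)$ to combinations of tensor products of cubical faces, that is, of basis elements of $J^{\otimes3}$.
* **(b)** $\bar\omega$ sends a simplex to a combination of tensor products of faces of that simplex.

**Step 2: certain coefficients vanish.** Let $\kappa=\nabla(\iota^{\otimes3})$. Let $v_0<v_1<v_2<v_3$ be a maximal chain in $\{0,1\}^3$, with edges $E_i=(v_{i-1},v_i)$. Fix an ordering of these three edges. Let $\lambda$ be the functional on $C(I^3)^{\otimes3}$ that gives the coefficient of their tensor product in that order.

We claim that $\lambda(d\bar H\kappa+\bar Hd\kappa)=0$ for every admissible $H$ of degree 1 and arity 3. The term $\lambda(\bar Hd\kappa)$ vanishes by (b), since no proper face of the cube contains all three edges.

By (a), $\bar H\kappa$ is a combination of tensor products of cubical faces. These have pairwise disjoint supports in the simplicial basis. Such a tensor can contribute to $\lambda d$ only if it consists of a square and two of the edges $E_i$.

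Any two of the $E_i$ together contain both $v_1$ and $v_2$. A square has two distinct vertices with the same coordinate sum, which is 1 or 2. One of these is incomparable with $v_1$ or with $v_2$. So one triangle of the square does not lie in a common simplex with the two edges. By (b), the tensor has coefficient zero. This proves the claim.

By (10), the coefficient $\lambda(\bar D\kappa)$ is therefore independent of the ordering, up to sign. For the ordering $E_1\otimes E_3\otimes E_2$ it is zero. Indeed, $\bar D=(\bar\delta\otimes1)\bar\delta$, and the disjoint edges $E_1,E_3$ are not faces of a common 2-simplex. Hence $\lambda(\bar D\kappa)=0$ for all maximal chains and all orderings.

**Step 3: they cannot all vanish.** The map $\bar\delta$ is a natural diagonal approximation. By acyclic models, it is naturally homotopic to the Alexander–Whitney diagonal.

Let $\xi_i$ be the 1-cocycle on $I^3$ pulled back from the generator on the $i$-th circle of the torus $(I/\partial I)^3$. The chain $\kappa$ maps to the fundamental cycle of this torus. So $\xi_1\otimes\xi_2\otimes\xi_3$ takes the value $1$ or $-1$ on $\bar D\kappa$.

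By (a), some tensor product of three cube edges, one in each direction, has a non-zero coefficient in $\bar D\kappa$. By (b), these edges lie in a common simplex. They are therefore the edges of a maximal chain, which contradicts Step 2.

For the last assertion, an $E_2$-structure supplies $\delta,\delta_1,\delta_2$, and the image of a strict morphism is closed under them. ∎

**Remark.** It follows that $\beta$ does not satisfy (1) on $C(G)$ in general. If it did, it would preserve the subalgebra of $C(\mathrm{Fr}(K))$ generated by $C(K)$, and the proof above rules this out. This is why Theorem A expresses multiplicativity in $C(G^R)$.

## 7. Proof of Theorem D

**The fibre.** We have $Q(F)=\operatorname{colim}_{y\colon I^p\to F}J^{\otimes p}$, where the colimit is over cubical maps. Write $c_y\colon J^{\otimes p}\to Q(F)$ for the structure maps, so that $\rho\,c_y=y_*\nabla$.

The map $\rho$ is a quasi-isomorphism. To see this, let $Q'$ be the cubical complex modulo degeneracies only. In each degree, $Q'$ and $C$ are natural retracts of free functors on the models $I^p$ and $\Delta^p$, respectively. Both functors are acyclic on all these models. So $Q'\to C$ is a homotopy equivalence by acyclic models. The quotient map $Q'\to Q$ is a quasi-isomorphism because the connections span an acyclic subcomplex [BGJW, CKT].

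Let $\langle v\rangle$ act on $Q(F)$ by zero, and set
$$c_x(z)\cdot c_y(z')=c_{f_x\cdot y}(z\otimes z').$$
For non-degenerate $x$ and the top word $z$, this defines the action of the generator $[x]$. The formula then holds for all $x$ and $z$, by the induction in Step 1 of Section 4. By (4), $Q(F)$ is a dg $\Omega C(X)$-module, and by (6), $\rho$ is a module map.

The differential of $W=C(X)\otimes_tQ(F)$ is
$$d(x\otimes q)=\sum_{j=0}^{n-1}(-1)^j\bigl(\partial_jx\otimes q-x(0,\dots,j)\otimes[x(j,\dots,n)]\,q\bigr)+(-1)^nx\otimes dq.\tag{11}$$
Filtering by the skeleta of $X$ shows that $1\otimes\rho$ is a quasi-isomorphism. So is $\psi$, by [Sz, Thm. 2.4].

**The cubes.** Identify $I^n$ with the nerve of the poset of subsets $S\subset[n]$ containing $n$. For $x\in X_n$ and $y\colon I^p\to F$ we define maps
$$\hat c_{x,y}\colon J^{\otimes n}\otimes J^{\otimes p}\to W,\qquad\hat f_{x,y}\colon I^n\times I^p\to X\times_\tau F.$$

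A word $z\in J^{\otimes n}$ marks the vertices $0,\dots,n-1$ of $x$. Deleting and cutting as before gives pieces $x_0,\dots,x_k$, where $x_0$ may be a vertex. Put
$$\hat c_{x,y}(z\otimes z')=x_0\otimes[x_1]\cdots[x_k]\,c_y(z').$$

The maps $\tilde x_j(b)=(x(b),u_j(b)^{-1})$ from $\Delta^{\{j,\dots,n\}}$ to $X\times_\tau G$ are simplicial, by the formula for $\partial_0u_j$. They satisfy $\tilde x_jg_{jk}=\tilde x_k$. Put
$$\hat f_{x,y}=(\tilde x_0\circ\min)\,(g_{01}\circ a_0)\cdots(g_{n-1,n}\circ a_{n-1})\cdot y .$$

These maps have three properties.

1. They are natural in $y$ for cubical maps.
2. They satisfy (K1) for all monotone $\alpha$ preserving the last vertex.
3. On the face where $j\in S$, they restrict to the maps of the pair $\bigl(x(0,\dots,j),\,f_{x(j,\dots,n)}\cdot y\bigr)$.

Properties 1 and 3 follow directly from the formulas. Property 2 is checked as in Section 3, with two additions. For $\hat c$, a degenerate first piece $x_0$ is zero in $C(X)$. For $\hat f$, we have $a_l(\alpha S)=\min\alpha S$ when $l<\alpha(0)$, so these factors turn $\tilde x_0$ into $\tilde x_{\alpha(0)}$.

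Each $\hat c_{x,y}$ is a chain map. For $z=\iota^{\otimes n}$ this is (11), and for other words it follows from properties 2 and 3 by induction on $n$.

**The structure.** For non-degenerate $x$, define
$$\theta_e(x\otimes c_yz')=\hat c_{x,y}^{\otimes R}\,\theta_e(\iota^{\otimes n}\otimes z'),\qquad\Phi_m(x\otimes c_yz')=(\hat f_{x,y}^R)_*\,\Phi_m(\iota^{\otimes n}\otimes z').$$
These are well defined by property 1.

Every pair $(\hat c_{x,y},\hat f_{x,y})$ commutes with $\theta$ and $\Phi$, by induction on $n$. Property 2 handles degenerate $x$ and words $z$ containing $\mathbf1$. Property 3 handles words containing $\mathbf0$. The chain maps $\hat c_{x,y}$ are jointly surjective, so all axioms pass from the objects $\mathbb I^{\otimes(n+p)}$ to $W\rightsquigarrow X\times_\tau F$.

To identify the underlying map, apply Lemma 2 to the ordered set $\{-1,0,\dots,n\}$, for which $a_{-1}=\min$. It shows that $(\tilde x_0\circ\min)\prod_k(g_{k,k+1}\circ a_k)$ sends the top simplex of $I^n$ indexed by $\mathbf i$ to
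$$\bigl(D_{\mathbf i,0}\,x,\ D_{\mathbf i,1}\sigma(x)\cdots D_{\mathbf i,n}\sigma(\partial_0^{n-1}x)\bigr).$$
By definition [F1, §5.2], $\psi$ sums these simplices with signs $(-1)^{|\mathbf i|}$ and takes the shuffle product with the chain on the fibre. So the underlying map is $\psi(1\otimes\rho)$. The construction of $\Psi$ in Section 5 applies to every coherent map and makes it an $E_\infty$-morphism. ∎
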